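\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bbn}{\mathbb N}
\newcommand{\bbr}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Kan's theorem on secondary bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kan studied the bistable equation $u_{xx}+\lam f(u)=0$ on $(-1,1)$ with Neumann boundary conditions and a $\delta'$-type matching condition at the origin. He showed that each branch of odd solutions has exactly one secondary bifurcation point, that the branches of even solutions have none, and he computed all their Morse indices. We give a short proof of his theorem under the same hypotheses. One comparison of Pr\"ufer angles gives the direction of every branch and the sign of all eigenvalues but one. The remaining eigenvalue is controlled by an explicit solution of the linearized equation and an elementary integral inequality. Only classical Sturm theory and the implicit function theorem in finite dimensions are used.
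\end{abstract}

\maketitle

\section{Introduction}

Fix $a>0$. We study how the solutions of
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&u_{xx}+\lam f(u)=0, \quad x\in(-1,1)\setminus\{0\},\\
&u_x(-1)=u_x(1)=0,\\
&u(-0)+au_x(-0)=u(+0)-au_x(+0),\\
&u_x(-0)=u_x(+0)
\end{aligned}
\right.
\end{equation}
depend on $\lam>0$. The arguments $\pm0$ indicate one-sided limits, and the nonlinearity is odd and bistable:
\begin{equation}\label{basic}
\left\{
\begin{aligned}
&f\in C^2(\bbr),\quad f \text{ is odd on } (-1,1),\quad f>0 \text{ on } (0,1),\\
&f(\pm1)=0,\quad f'(\pm1)<0<f'(0).
\end{aligned}
\right.
\end{equation}

\subsection{Background and known results}

On a dumbbell-shaped domain, a bistable reaction-diffusion equation can have stable nonconstant equilibria \cite{Ma}. For symmetric domains they arise through a secondary bifurcation \cite{V}. Kan \cite{K18,K} considered \eqref{eq} as a limiting problem for dumbbells that shrink to a segment. The same matching condition defines the $\delta'$-interaction, for which Adami and Noja \cite{AN} proved symmetry breaking of nonlinear Schr\"odinger ground states.

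Theorem~\ref{main} below is the main theorem of \cite{K}, and the proof given there is the only earlier one we know. It uses a change of variables from the theory of time maps \cite{S} to represent the shooting functions by integrals, and proceeds by a series of inequalities and asymptotic estimates for these integrals. Bifurcation and the Morse index are then obtained from a Sturm--Liouville problem with a degenerate weight, the Crandall--Rabinowitz theorem \cite{CR} in a function space, and a formula for the derivative of the critical eigenvalue. A related result is due to Kairzhan, Marangell, Pelinovsky and Xiao \cite{KMPX}. They combined symmetry, Sturm theory and period functions to show that a branch of standing waves on a flower graph bifurcates exactly once.

Our purpose is to give a simpler, self-contained proof of Kan's theorem.

\subsection{Main result}

Let $X_0=C^2([-1,0])\times C^2([0,1])$, whose elements we regard as functions on $[-1,1]\setminus\{0\}$. Let $\cS$ be the set of $(\lam,u)\in(0,\infty)\times X_0$ that satisfy \eqref{eq} and $|u|<1$. It contains the trivial branch $\cL=(0,\infty)\times\{0\}$. The subsets of $\cS\setminus\cL$ on which $u$ is odd and even are denoted by $\cS^o$ and $\cS^e$. For $\cC\subset\cS$ we put $-\cC=\{(\lam,-u);(\lam,u)\in\cC\}$. A point of a curve $\cC\subset\cS$ is a bifurcation point if it lies in the closure of $\cS\setminus\cC$.

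The linearization at $(\lam,u)\in\cS$ is
\begin{equation}\label{evp}
\varphi_{xx}+\lam f'(u)\varphi=\mu\varphi,\quad x\in(-1,1)\setminus\{0\},
\end{equation}
with the boundary and matching conditions of \eqref{eq}. The Morse index $i(u)$ counts its positive eigenvalues, and $u$ is nondegenerate if $0$ is not an eigenvalue.

Let $z_1<z_2<\cdots$ be the positive roots of $az\tan z=1$, so that $(k-1)\pi<z_k<(k-\frac12)\pi$, and put
\[
\lam_{2k-1}=\frac{z_k^2}{f'(0)},\qquad \lam_{2k}=\frac{(k\pi)^2}{f'(0)}\quad(k\in\bbn),\qquad F(u)=2\int_0^uf(s)\,ds.
\]

\begin{thm}[Kan \cite{K}]\label{main}
Assume \eqref{basic}, and suppose that for some $u_0\in(0,1)$
\begin{subequations}\label{H}
\begin{gather}
f'>0 \text{ on } [0,u_0),\qquad f'<0 \text{ on } (u_0,1),\label{Ha}\\
f'F/f^2 \text{ is strictly decreasing on } (0,u_0),\label{Hb}\\
f'F^{3/2}/f^3 \text{ is nonincreasing on } (u_0,1).\label{Hc}
\end{gather}
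\end{subequations}
Then there are sets $\cC_n\subset\cS$, $n\in\bbn$, such that the following hold.
\begin{enumerate}[(i)]
\item Each $\cC_n$ is a $C^1$ curve in $(0,\infty)\times X_0$ with parameter $\lam\in(\lam_n,\infty)$, emanating from $(\lam_n,0)$, and
\[
\cS^o=\bigcup_{n\text{ odd}}\cC_n\cup(-\cC_n),\qquad
\cS^e=\bigcup_{n\text{ even}}\cC_n\cup(-\cC_n).
\]
\item Neither $\cL\setminus\{(\lam_n,0)\}_{n\in\bbn}$ nor $\cS^e$ contains a bifurcation point.
\item For odd $n$, each curve $\pm\cC_n$ contains exactly one bifurcation point $(\lam_n^*,\pm u_n^*)$. Near this point the bifurcating solutions form a $C^1$ curve.
\item Let $(\lam,u)\in\pm\cC_n$. For even $n$, $u$ is nondegenerate and $i(u)=n$. For odd $n$, $u$ is nondegenerate if and only if $\lam\ne\lam_n^*$, and
\[
i(u)=\begin{cases}n&(\lam<\lam_n^*),\\ n-1&(\lam\ge\lam_n^*).\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{remk}
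In \cite{K} the hypotheses are stated on both sides of the origin. We have kept only their restrictions to $u\ge0$. The examples given there are $u-u^3$ and $\sin\pi u$.
\end{remk}

The proof rests on two observations. First, the branches and the spectrum are described by the same sequence of angles $\gamma_0<\gamma_1<\cdots$. The $n$-th branch is where the Pr\"ufer angle $\theta$ of the solution equals $\gamma_n$, and the Morse index is the number of $\gamma_m$ below the Pr\"ufer angle $\omega$ of the linearized equation. Comparing $\omega$ with $\theta$ gives (i), (ii) and all of (iv) except the sign of one eigenvalue on the odd branches. Second, the estimates needed for that eigenvalue all come from differentiating a quotient $\zeta(u)/u_x$ (Lemma~\ref{lem:ineq}). In particular \eqref{Hb} and \eqref{Hc} enter one and the same computation. No change of the dependent variable, asymptotics of singular integrals or perturbation theory of eigenvalues is required.

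We retain from \cite{K} the shooting reduction, the classical comparison of $f'(u)$ with $f(u)/u$, and the plan of showing that all degenerate points are crossed in the same direction, according to whether the amplitude exceeds $u_0$. Lemma~\ref{lem:sign}(i) corresponds to \cite[Lemma~4.6]{K}, and Lemma~\ref{lem:ineq} isolates what is common to the integrations by parts in \cite[Lemmas~4.7--4.9]{K}. Formula \eqref{Y} is the pointwise form of a known expression for the derivative of the period function; see \cite{CW,FGG}. No result of these papers is assumed.

Section~\ref{sec:pre} sets up the shooting method and the angles. Sections~\ref{sec:pb} and \ref{sec:sb} treat the primary branches and the secondary bifurcations, and Section~\ref{sec:pf} completes the proof. We assume \eqref{basic} and \eqref{H} throughout.

\section{Preliminaries}\label{sec:pre}

\subsection{Auxiliary functions}

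On $(-1,1)$ define
\[
g(u)=\frac{f(u)}{u},\qquad r=\frac{|f|}{\sqrt F},\qquad p=\frac Ff=\frac f{r^2},\qquad h=\frac{f'F}{f^2}=\frac{f'}{r^2}.
\]
Since $g(u)=\int_0^1f'(su)\,ds$ and $F(u)=2u^2\int_0^1sg(su)\,ds$, all four functions are of class $C^1$, also at $0$, and $h(0)=1$. The functions $g,r$ are even and positive, $h$ is even, and $p$ is odd. From $F'=2f$ we get
\begin{equation}\label{ids}
p'=2-h,\qquad (pr)'=r,\qquad f'p=hf.
\end{equation}
By \eqref{Ha} and \eqref{Hb}, $h<1$ on $(0,1)$. Hence $p(u)>u$ and $f'/g=uh/p<1$ there. Thus
\begin{equation}\label{weak}
h(u)<1,\qquad f'(u)<g(u)\qquad\text{for } 0<|u|<1.
\end{equation}

\subsection{Reduction to a finite dimensional problem}

For $|\al|<1$ let $U(t,\al)$ solve
\[
U_{tt}+f(U)=0,\qquad U(0,\al)=\al,\quad U_t(0,\al)=0,
\]
and put $V=U_t$, $W=U_\al$. The identity $V^2+F(U)=F(\al)$ shows that $U$ exists for all $t$ and that $|U|\le|\al|$, with equality exactly where $V=0$. Both $U$ and $V$ are of class $C^2$ in $(t,\al)$ and odd in $\al$.

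For $\ell>0$ and $\al,\be\in(-1,1)$ set
\[
\Psi(\ell,\al,\be)=(\ell^2,u),\qquad
u(x)=\begin{cases}U(\ell(1+x),\al)&(x<0),\\ U(\ell(1-x),\be)&(x>0).\end{cases}
\]
This is a $C^1$ map into $(0,\infty)\times X_0$. It is an embedding, because it has the smooth left inverse $(\lam,u)\mapsto(\sqrt\lam,u(-1),u(1))$. By uniqueness for initial value problems, $\cS$ is the image under $\Psi$ of the solution set of
\begin{equation}\label{shoot}
P(\ell,\al)-P(\ell,\be)=0,\qquad Q(\ell,\al)+Q(\ell,\be)=0,
\end{equation}
where
\[
P(\ell,\al)=U(\ell,\al)+a\ell V(\ell,\al),\qquad Q(\ell,\al)=V(\ell,\al).
\]
The function $u$ is odd if and only if $\be=-\al$, and then \eqref{shoot} reads $P(\ell,\al)=0$. It is even if and only if $\be=\al$, and then \eqref{shoot} reads $Q(\ell,\al)=0$.

\subsection{Pr\"ufer angles and the eigenvalues of \eqref{evp}}

For $q\in C([0,\ell])$ let $\psi$ solve $\psi''+q\psi=0$ with $\psi(0)=1$, $\psi'(0)=0$. Let $\vartheta[q]$ be the continuous polar angle of $(\psi,-\psi')$ that vanishes at $t=0$. It satisfies
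\begin{equation}\label{pruefer}
\vartheta'=\sin^2\vartheta+q\cos^2\vartheta.
\end{equation}
We use the following standard facts; see \cite[Chapter~8, Sections~1 and 2]{CL}, where the angle is $\vartheta+\pi/2$.

\begin{thm}[Sturm]\label{sturm}
\begin{enumerate}[(i)]
\item If $q_1<q_2$ except at finitely many points, then $\vartheta[q_1](\ell)<\vartheta[q_2](\ell)$.
\item The map $\mu\mapsto\vartheta[q-\mu](\ell)$ is a decreasing bijection of $\bbr$ onto $(-\pi/2,\infty)$.
\item If some nontrivial solution of $y''+qy=0$ has $j+1$ zeros in $[0,\ell]$, where $j\ge0$, then $\vartheta[q](\ell)>(j-\frac12)\pi$.
\end{enumerate}
\end{thm}

Part (iii) expresses the separation theorem: $\psi$ has at least $j$ zeros in $(0,\ell)$, and by \eqref{pruefer} the angle crosses odd multiples of $\pi/2$ only upwards.

Define
\[
\theta(\cdot,\al)=\vartheta[g(U(\cdot,\al))],\qquad \omega(\cdot,\al)=\vartheta[f'(U(\cdot,\al))].
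\]
These functions are $C^1$ in $(t,\al)$ and coincide when $\al=0$. Here $\omega$ is the angle of $(W,-W_t)$, and for $\al>0$, $\theta$ is the angle of $(U,-V)$. Define also $\gamma_0<\gamma_1<\cdots$ by
\[
\gamma_{2j}(\ell)=j\pi,\qquad \gamma_{2j+1}(\ell)=j\pi+\arctan\frac1{a\ell}\qquad(j\ge0).
\]
Since $\vartheta[q](\ell)>-\pi/2$, we have
\begin{equation}\label{bc}
\begin{aligned}
\psi'(\ell)=0&\iff\vartheta[q](\ell)=\gamma_m(\ell)\text{ for some even } m,\\
\psi(\ell)+a\ell\psi'(\ell)=0&\iff\vartheta[q](\ell)=\gamma_m(\ell)\text{ for some odd } m.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:index}
Let $(\lam,u)=\Psi(\ell,\al,\pm\al)\in\cS$. Then
\[
i(u)=\#\{m\ge0;\ \gamma_m(\ell)<\omega(\ell,\al)\},
\]
and $u$ is degenerate if and only if $\omega(\ell,\al)=\gamma_m(\ell)$ for some $m$. If $u$ is nondegenerate, then near $(\lam,u)$ the set $\cS$ is a single $C^1$ curve parametrized by $\lam$.
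\end{lem}

\begin{proof}
Since $f'(u)$ is even, \eqref{evp} and its side conditions are invariant under $x\mapsto-x$. Every eigenspace therefore splits into an even and an odd part. Write $\varphi(x)=\psi(\ell(1+x))$ for $x<0$. Then
\[
\psi''+\bigl(f'(U)-\mu/\ell^2\bigr)\psi=0,\qquad\psi'(0)=0,
\]
which determines $\psi$ up to a factor. The matching conditions become $\psi'(\ell)=0$ for even $\varphi$, and $\psi(\ell)+a\ell\psi'(\ell)=0$ for odd $\varphi$. Both problems are self-adjoint, and no nontrivial $\psi$ solves both. So the eigenvalues are real and simple. By \eqref{bc} and Theorem~\ref{sturm}(ii) they are the numbers $\mu_m$, $m\ge0$, defined by
\[
\vartheta[f'(U)-\mu_m/\ell^2](\ell)=\gamma_m(\ell),
\]
and $\mu_m$ has the sign of $\omega(\ell,\al)-\gamma_m(\ell)$. This proves the first two claims.

At $\be=\pm\al$, the Jacobian of \eqref{shoot} with respect to $(\al,\be)$ is $2P_\al Q_\al=2(W+a\ell W_t)W_t$. By \eqref{bc} it is nonzero when $u$ is nondegenerate, and the implicit function theorem applies.
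\end{proof}

\section{Primary branches}\label{sec:pb}

Let $n\in\bbn$ and $|\al|<1$. By \eqref{pruefer}, $\theta_t(\cdot,\al)$ has a positive lower bound, while $\gamma_n'\le0$. Hence $\theta(\ell,\al)-\gamma_n(\ell)$ has positive derivative in $\ell$, is negative for small $\ell$, and tends to $\infty$. Its unique zero $\ell_n(\al)$ is thus a $C^1$ function of $\al$. Put
\[
\cC_n=\{\Psi(\ell_n(\al),\al,(-1)^n\al);\ 0<\al<1\}.
\]

\begin{prop}\label{prop:pb}
The sets $\cC_n$ satisfy Theorem~\ref{main}(i). Moreover, for $0<\al<1$ we have $\ell_n'(\al)>0$ and
\begin{equation}\label{trap}
(j-\tfrac12)\pi<\omega(\ell,\al)<\gamma_n(\ell),\qquad\text{where } \ell=\ell_n(\al),\ j=\lfloor n/2\rfloor.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{weak} and Theorem~\ref{sturm}(i), $\omega(\ell,\al)<\theta(\ell,\al)=\gamma_n(\ell)$. Since $j\pi\le\theta(\ell,\al)<(j+\frac12)\pi$, the function $V$ has $j+1$ zeros in $[0,\ell]$. It solves $V_{tt}+f'(U)V=0$, so Theorem~\ref{sturm}(iii) gives the other half of \eqref{trap}.

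It follows that $-\pi<\omega-\theta<0$ at $(\ell,\al)$. Now
\[
\theta_\al=\frac{VW-UW_t}{U^2+V^2}
\]
is a positive multiple of $\sin(\omega-\theta)$, so it is negative. Therefore $\ell_n'=-\theta_\al/(\theta_t-\gamma_n')>0$.

As $\al\to1$, $(U,V)$ tends to the equilibrium $(1,0)$ uniformly on bounded intervals. So $\theta(T,\al)\to0<\gamma_n(T)$ for each fixed $T>0$, and $\ell_n(\al)\to\infty$. At $\al=0$ we have $\theta=\vartheta[\nu^2]$ with $\nu=\sqrt{f'(0)}$, for which $\psi=\cos\nu t$. By \eqref{bc}, the increasing sequence $(\nu\ell_n(0))_n$ lists the positive zeros of $(\cos z-az\sin z)\sin z$, namely $z_1<\pi<z_2<2\pi<\cdots$. Hence $\ell_n(0)^2=\lam_n$. Thus $\ell_n^2$ is a $C^1$ diffeomorphism of $(0,1)$ onto $(\lam_n,\infty)$, and $\cC_n$ tends to $(\lam_n,0)$ as $\al\to0$.

Finally, let $\al>0$. By \eqref{bc} with $\psi=U/\al$, the positive zeros of $P(\cdot,\al)$ are the $\ell_n(\al)$ with $n$ odd, and those of $Q(\cdot,\al)$ are the $\ell_n(\al)$ with $n$ even. Changing the sign of $\al$ changes the sign of $u$. This gives the formulas for $\cS^o$ and $\cS^e$.
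\end{proof}

\section{Secondary bifurcations}\label{sec:sb}

In this section $n=2j+1$ is odd and $0<\al<1$.

\begin{prop}\label{prop:sb}
There is $\al^*\in(0,1)$ with the following properties.
\begin{enumerate}[(i)]
\item $\omega(\ell_n(\al),\al)-j\pi$ has the sign of $\al^*-\al$, and vanishes at $\al^*$.
\item Near $\Psi(\ell_n(\al^*),\al^*,-\al^*)$, the set $\cS$ is the union of $\cC_n$ and a $C^1$ curve that crosses $\cC_n$ transversally at this point.
\end{enumerate}
\end{prop}

\subsection{Existence of a degenerate point}

Put
\[
\sigma(t,\al)=\int_0^t\bigl(1-h(U(s,\al))\bigr)\,ds,
\]
which is positive for $t>0$ by \eqref{weak}. The function $Y=p(\al)W$ is given by
\begin{equation}\label{Y}
Y=p(U)-\sigma V,\qquad Y_t=V+\sigma f(U).
\end{equation}
Indeed, by \eqref{ids} the function $p(U)-\sigma V$ has first derivative $V+\sigma f(U)$ and second derivative $-f'(U)(p(U)-\sigma V)$. It therefore solves the same initial value problem as $p(\al)W$.

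Write $\ell=\ell_n(\al)$. At $t=\ell$ we have $U=-a\ell V\ne0$, so we can define the $C^1$ function
\begin{equation}\label{A}
A(\al)=\frac{Y_t}{f(U)}=\sigma+\frac V{f(U)}=\sigma-\frac1{a\ell g(U)}\qquad\text{at } t=\ell.
\end{equation}
There $f(U)$ has the sign $(-1)^j$, $Y_t$ has the sign of $-\sin\omega$, and $|\omega-j\pi|<\pi/2$ by \eqref{trap}. Consequently
\begin{equation}\label{sgnA}
\operatorname{sgn}A(\al)=\operatorname{sgn}\bigl(j\pi-\omega(\ell,\al)\bigr).
\end{equation}

\begin{lem}\label{lem:sign}
\begin{enumerate}[(i)]
\item If $|U(\ell,\al)|\ge u_0$, then $A(\al)>0$.
\item $A<0$ near $\al=0$, and $A>0$ near $\al=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $t_0\in[0,\ell)$ be the time at which $\theta=j\pi$. On $(t_0,\ell]$ we have $UV<0$, so $|U|>u_0$ on $[t_0,\ell)$. On this interval, by \eqref{Ha},
\[
\Bigl(\sigma+\frac V{f(U)}\Bigr)_t=-h(U)-\frac{f'(U)V^2}{f(U)^2}>0.
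\]
Since $V=0$ at $t_0$, we get $A(\al)>\sigma(t_0,\al)\ge0$.

(ii) As $\al\to0$ we have $\sigma(\ell,\al)\to0$, and so $A(\al)\to-1/(a\ell_n(0)f'(0))$. For $\al>u_0$ let $\tau$ be the first positive time at which $U=u_0$. Then $\tau\to\infty$ as $\al\to1$. By (i) we may suppose that $|U(\ell,\al)|<u_0$. Then $\ell>\tau$, and $\sigma(\ell,\al)\ge\tau$ because $h(U)\le0$ on $[0,\tau]$. Hence $A(\al)\ge\tau-1/(a\tau\min_{[0,u_0]}g)$, which is positive for $\al$ near $1$.
\end{proof}

\subsection{Uniqueness and transversality}

The following inequality will be applied twice.

\begin{lem}\label{lem:ineq}
Let $\zeta\in C^1([-\al,\al])$ be odd, with $\zeta\ge0$ on $[0,\al]$ and $\zeta(\al)=0$. Then
\[
\int_0^\ell\zeta'(U)\,dt\le\frac{\zeta(U)}V\bigg|_{t=\ell}\le0.
\]
\end{lem}

\begin{proof}
The zeros of $V$ are simple. At each of them $U=\pm\al$, so $\zeta(U)$ vanishes to second order. Hence $\zeta(U)/V$ extends continuously by $0$ to these points, one of which is $t=0$. Elsewhere
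\[
\Bigl(\frac{\zeta(U)}V\Bigr)_t=\zeta'(U)+\frac{\zeta(U)f(U)}{V^2}\ge\zeta'(U).
\]
Integration gives the first inequality. The second holds because $UV<0$ at $t=\ell$.
\end{proof}

\begin{lem}\label{lem:key}
If $A(\al)=0$, then $A'(\al)>0$.
\end{lem}

\begin{proof}
Functions of $u$ written without an argument are evaluated at $U$. Except under an integral sign and in \eqref{exact}, we take $t=\ell$.

\emph{Step 1: a formula for $A'$.} By Lemma~\ref{lem:sign}(i) and $V\ne0$, we have $|U|<\min\{\al,u_0\}$. In particular $f'>0$. By \eqref{Y} and \eqref{A},
\[
Y_t=0,\quad V=-\sigma f,\quad U=a\ell\sigma f,\quad Y=Kf,\qquad\text{where } K=\sigma^2+\frac pf>0.
\]
Put $\kappa=p(\al)\ell_n'(\al)$. We apply $p(\al)\,d/d\al$ to two identities that hold along the branch. From $U+a\ell V=0$ we get $Y+a\ell Y_t+\kappa((1+a)V-a\ell f)=0$, that is,
\begin{equation}\label{kappa}
\kappa=\frac K{\sigma+a(\sigma+\ell)}.
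\end{equation}
From $fA=V+\sigma f$, whose right-hand side has $t$-derivative $Y_{tt}=-f'Y$, we get after division by $f$
\begin{equation}\label{dA}
p(\al)A'(\al)=S+(\sigma-\kappa)Kf',\qquad S:=p(\al)\sigma_\al=-\int_0^\ell h'Y\,dt.
\end{equation}

\emph{Step 2: a lower bound for $S$.} Define the even function $\eta(u)=h(u)-c+br(u)$, where
\[
(c,b)=\begin{cases}(h(\al),\,0)&\text{if }\al\le u_0,\\ (0,\,-h(\al)/r(\al))&\text{if }\al>u_0.\end{cases}
\]
Then $b\ge0$ and $\eta(\al)=0$. Moreover $\eta\ge0$ on $[0,\al]$, with strict inequality below $\min\{\al,u_0\}$. In the first case this is \eqref{Hb}. In the second it follows from \eqref{Ha} and \eqref{Hc}, because $h/r=f'F^{3/2}/f^3$ on $(0,1)$.

By \eqref{ids}, $(p\eta)'-\eta=ph'+(1-h)(h-c)$ identically. Together with \eqref{Y}, this gives, for all $t$,
\begin{equation}\label{exact}
-h'Y=\bigl(\sigma(h-c)\bigr)_t+\eta-(p\eta)'.
\end{equation}
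Integrate over $[0,\ell]$. The integral of $\eta$ is positive, and Lemma~\ref{lem:ineq} applies to $\zeta=p\eta$. Since $\eta\ge h-c$, we obtain
\begin{equation}\label{S}
S>\sigma(h-c)-\frac{p\eta}V=\sigma(h-c)+\frac{p\eta}{\sigma f}\ge\frac{(h-c)K}\sigma.
\end{equation}

\emph{Step 3: conclusion.} Suppose that $\al>u_0$, so that $c=0$. Using \eqref{dA}, \eqref{S}, $h=f'p/f$ and then \eqref{kappa}, we find
\[
p(\al)A'(\al)>Kf'\Bigl(\frac p{\sigma f}+\sigma-\kappa\Bigr)=Kf'\Bigl(\frac K\sigma-\kappa\Bigr)>0.
\]

Suppose that $\al\le u_0$. Then $h>c$, so $S>0$, and by \eqref{dA} it suffices to show $\kappa\le\sigma$. By \eqref{ids} and \eqref{Hb}, $p$ is convex on $[0,\al]$. Lemma~\ref{lem:ineq} therefore applies to $\zeta(u)=up(\al)/\al-p(u)$, and yields
\[
\sigma+\ell=\int_0^\ell p'\,dt\ge\frac{\ell p(\al)}\al\ge\frac{\ell p}U=\frac p{a\sigma f}.
\]
So the denominator in \eqref{kappa} is at least $\sigma+p/(\sigma f)=K/\sigma$, and $\kappa\le\sigma$.
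\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sb}]
By Lemmas~\ref{lem:sign}(ii) and \ref{lem:key}, $A$ has exactly one zero $\al^*$, and it passes there from negative to positive values. Now \eqref{sgnA} gives (i).

For (ii) we divide out the known branch, as in the proof of the theorem of \cite{CR}. Let $\ell$ be a free variable again and put $(\al,\be)=(\xi+s,-\xi+s)$. Since $P$ and $Q$ are odd in their second argument, \eqref{shoot} becomes $G_1=0$, $sG_2=0$, where
\[
G_1=P(\ell,\xi+s)+P(\ell,\xi-s),\qquad G_2=\int_{-1}^1Q_\al(\ell,\xi+ys)\,dy.
\]
These are $C^1$ functions of $(\ell,\xi,s)$. At the point $(\ell_n(\al^*),\al^*,0)$ both vanish, and $P_\ell=(1+a)V-a\ell f(U)\ne0$ because $UV<0$. So the nearby solutions with $s=0$ are those of $\cC_n$.

Along $\cC_n$ we have $P_\al=-P_\ell\ell_n'$ and $Q_\al=f(U)A(\al)/p(\al)$. Hence, at the same point,
\[
\det\frac{\partial(G_1,G_2)}{\partial(\ell,\xi)}
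=4P_\ell\bigl(Q_{\al\al}+\ell_n'Q_{\al\ell}\bigr)
=\frac{4P_\ell f(U)A'(\al^*)}{p(\al^*)}\ne0.
\]
By the implicit function theorem, the nearby zeros of $(G_1,G_2)$ form a $C^1$ curve parametrized by $s$. The linear functional $u(-1)+u(1)$ equals $2s$ on the corresponding curve in $\cS$ and vanishes on $\cC_n$. So the two curves meet only at $s=0$, and do so transversally.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is contained in Proposition~\ref{prop:pb}. The map $u\mapsto-u$ preserves $\cS$ and \eqref{evp}, so it remains to consider $\cL$ and the curves $\cC_n$. All of them are parametrized by $\lam$. By Lemma~\ref{lem:index}, their nondegenerate points are therefore not bifurcation points.

On $\cL$ we have $\omega=\theta>0=\gamma_0$. So $(\ell^2,0)$ is degenerate only if $\ell=\ell_n(0)$, that is, $\ell^2=\lam_n$, for some $n\in\bbn$.

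On $\cC_n$, with $j=\lfloor n/2\rfloor$, the bounds \eqref{trap} give
\[
\gamma_m<\omega\quad\text{for } 0\le m\le2j-1,\qquad \gamma_m>\omega\quad\text{for } m\ge n.
\]
If $n=2j$, this covers every $m$. By Lemma~\ref{lem:index}, $u$ is then nondegenerate and $i(u)=n$. This proves (ii) and the even case of (iv).

If $n=2j+1$, only $\gamma_{2j}=j\pi$ is left. Put $(\lam_n^*,u_n^*)=\Psi(\ell_n(\al^*),\al^*,-\al^*)$. Since $\ell_n$ is increasing, Proposition~\ref{prop:sb}(i) says that $\omega-\gamma_{2j}$ has the sign of $\lam_n^*-\lam$. Lemma~\ref{lem:index} now gives the odd case of (iv). In particular $(\lam_n^*,u_n^*)$ is the only possible bifurcation point on $\cC_n$, and Proposition~\ref{prop:sb}(ii) completes the proof of (iii).
\end{proof}

\end{document}
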